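\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\newcommand{\Proj}{\mathop{\mathrm{Proj}}\nolimits}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\Mat}{\mathop{\mathrm{Mat}}\nolimits}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{The Shannon-McMillan-Breiman Theorem\\ for AF $C^*$-systems and Quantum Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the pointwise form of the quantum Shannon-McMillan theorem. For every invariant state of a quantum spin system on an amenable group, the information per site converges almost uniformly along every tempered F{\o}lner sequence. For AF $C^*$-systems on $\Z^\nu$ we prove a pointwise theorem in which the equipartition assumption on the trace is replaced by an integrability condition. Examples show that this condition and the mode of convergence are sharp.
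\end{abstract}

\section{Introduction}
For a classical ergodic source, the Shannon-McMillan theorem says that the information per letter converges in probability to the entropy. Breiman \cite{Br} improved this to almost sure convergence. Lindenstrauss \cite{Li} proved almost sure convergence for amenable groups, along tempered F{\o}lner sequences with $|F_n|/\log n\to\infty$; see also \cite{We}.

In the quantum case, convergence in probability is well understood. After the work of Hiai and Petz \cite{HP} and of Neshveyev and St{\o}rmer \cite{NS}, it was proved for ergodic spin systems on $\Z^\nu$ by Bjelakovi\'c, Kr\"uger, Siegmund-Schultze and Szko{\l}a \cite{BKSS}. Stationary states of spin chains were treated in \cite{BD}, and ergodic states of AF $C^*$-systems by Ogata \cite{Og}. The result closest to Breiman's theorem that we know is \cite{chain}. It constructs, for ergodic spin chains, a nested sequence of typical projections out of abelian block subalgebras. These projections satisfy one half of the equipartition property, and convergence of the information itself is not obtained.

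In this paper we prove that the information converges almost uniformly, which is the operator algebraic form of almost sure convergence \cite{La}. We need neither ergodicity of the state nor equipartition for the trace, and for spin systems we allow any amenable group. The idea is to replace a random time by a decomposition $\omega=\sum_n\omega_n$ of the state, and to apply strong subadditivity to each $\omega_n$ separately. The price is the Shannon entropy of the weights $\omega_n(1)$, which is negligible compared with the volume.

We now describe the setting. All subalgebras contain the unit. For a finite-dimensional $C^*$-algebra $B$ we write $\Tr_B$ for the canonical trace, $D_{\phi|_B}$ for the density matrix of a state $\phi$, and $S(\phi|_B)$ and $S(\phi|_B,\psi|_B)$ for entropy and relative entropy. Their standard properties \cite{OP} are used freely. We set $\log D=0$ on the kernel of $D$. Spectral projections are written $\Proj[\,\cdot\,]$.

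Let $\Lambda_n=\{0,\dots,n-1\}^\nu$, and call its translates in $\Z^\nu$ cubes. An AF $C^*$-system $(A,\{A_Q\},\tau,\gamma)$ consists of a unital $C^*$-algebra $A$, a finite-dimensional subalgebra $A_Q$ for each cube $Q$, a faithful trace state $\tau$, and a $\tau$-preserving action $\gamma$ of $\Z^\nu$, subject to the following conditions. We put $A_n=A_{\Lambda_n}$.

\begin{assum}\label{as}
There is $n_0\ge1$ such that, if cubes at $\ell^\infty$-distance at least $n_0$ are called separated, then
\begin{description}
\item[(i)] $A_Q$ and $A_{Q'}$ commute for separated $Q,Q'$;
\item[(ii)] $\tau(a_1\cdots a_k)=\prod_j\tau(a_j)$ for $a_j\in A_{Q_j}$ and pairwise separated $Q_j$;
\item[(iii)] $A_Q\subset A_{Q'}$ for $Q\subset Q'$;
\item[(iv)] $\bigcup_QA_Q$ is dense in $A$;
\item[(v)] $\gamma_i(A_Q)=A_{i+Q}$.
\end{description}
\end{assum}
For $\nu=1$ these are conditions (i)--(v) of \cite{Og}. That paper also assumes (vi), that $-\frac1n\log D_{\tau|_{A_n}}$ converges in norm to a scalar. We do not.

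Given an invariant state $\omega$, let $M$ be the von Neumann algebra of its GNS representation, and $\xi$ the cyclic vector. We use the same letters for elements of $A$ and their images in $M$, and for the extensions of $\omega$ and $\gamma$ to $M$. Let $\cI$ be the algebra of invariant central elements of $M$. The state $\omega$ is faithful on $\cI$, and $\cI=\C$ if $\omega$ is ergodic.

We say that $u_n\to0$ \emph{almost uniformly} if for each $\eps>0$ there is a projection $e\in M$, below the support of $\omega$, with
\[
\omega(1-e)<\eps,\qquad \lim_{n\to\infty}\|u_ne\|=0 .
\]
For abelian $A$ this is almost sure convergence, by Egorov's theorem. As $e$ lies below the support, our convention for $\log0$ is immaterial. When an unbounded $\hat s\in L^1(\cI,\omega)$ occurs, $e$ is also taken below a central projection on which $\hat s$ is bounded.

\begin{thm}\label{af}
Let $(A,\{A_Q\},\tau,\gamma)$ satisfy Assumption \ref{as}, and let $\omega$ be an invariant state with
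\begin{equation}\label{int}
\sup_n n^{-\nu}\,\omega\big(-\log D_{\tau|_{A_n}}\big)<\infty .
\end{equation}
Put $x_n=-n^{-\nu}\log D_{\omega|_{A_n}}$. Then the mean entropy $s(\omega)=\lim_n n^{-\nu}S(\omega|_{A_n})$ exists, and there is a positive $\hat s\in L^1(\cI,\omega)$ such that
\begin{description}
\item[(a)] $\omega(|x_n-\hat s|)\to0$, and $|x_n-\hat s|^{1/2}\to0$ almost uniformly;
\item[(b)] if $\log\Tr_{A_n}1=O(n^\nu)$, then $x_n-\hat s\to0$ almost uniformly;
\item[(c)] $\omega(q\hat s)=\omega(q)s(\omega^q)$ for each projection $0\ne q\in\cI$, where $\omega^q=\omega(q\,\cdot)/\omega(q)$. In particular $\hat s=s(\omega)$ if $\omega$ is ergodic.
\end{description}
\end{thm}
Condition (vi) implies both (\ref{int}) and the hypothesis of (b). So in the setting of \cite{Og}, the sequence $x_n$ converges almost uniformly for every invariant state.

Next let $G$ be a countably infinite amenable group and $\mathcal B$ a finite-dimensional $C^*$-algebra. The associated spin system is $A=\bigotimes_G\mathcal B$, with local algebras $A_F$ and the shift $\gamma_g(A_F)=A_{gF}$. Nonempty finite sets $F_n$ form a F{\o}lner sequence if $|F_ng\triangle F_n|/|F_n|\to0$ for all $g$. The sequence is tempered if, for some constant $C$,
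\[
\Big|\bigcup_{k<n}F_nF_k^{-1}\Big|\le C|F_n|\qquad\text{for all }n.
\]
These are the conventions of \cite{Li} after inversion. Every F{\o}lner sequence has a tempered subsequence \cite[Proposition 1.4]{Li}.

\begin{thm}\label{spin}
Let $\omega$ be an invariant state of a spin system on $G$. There is a positive $\hat s\in\cI$ with the following properties. For every F{\o}lner sequence, $x_n=-|F_n|^{-1}\log D_{\omega|_{A_{F_n}}}$ satisfies $\omega(|x_n-\hat s|)\to0$. If the sequence is tempered, then $x_n-\hat s\to0$ almost uniformly. Statement {\rm(c)} of Theorem \ref{af} holds with $s(\omega)=\lim_n|F_n|^{-1}S(\omega|_{A_{F_n}})$, a limit that does not depend on the sequence.
\end{thm}

Both theorems give a pointwise equipartition property, which contains the main theorems of \cite{BKSS} and \cite{Og}.

\begin{cor}\label{aep}
Let $\omega$ be an ergodic state as in Theorem \ref{af}, with $F_n=\Lambda_n$, or as in Theorem \ref{spin}, with $(F_n)$ tempered. Put $v_n=|F_n|$, $A_n=A_{F_n}$ and $s=s(\omega)$. For $\delta>0$ let $p_n$ be the spectral projection of $D_{\omega|_{A_n}}$ for $[e^{-v_n(s+\delta/2)},e^{-v_n(s-\delta/2)}]$. Then
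\begin{description}
\item[(i)] $1-p_n\to0$ almost uniformly, and $\omega(p_n)\to1$;
\item[(ii)] $e^{-v_n(s+\delta)}\le\omega(f)\le e^{-v_n(s-\delta)}$ for each minimal projection $f\le p_n$ of $A_n$;
\item[(iii)] $e^{v_n(s-\delta)}\le\Tr_{A_n}p_n\le e^{v_n(s+\delta)}$ for large $n$.
\end{description}
\end{cor}
Indeed, $1-p_n\le\frac2\delta|x_n-s|+\Proj[D_{\omega|_{A_n}}=0]$, and the last projection is orthogonal to the support of $\omega$. This gives (i), and (ii) and (iii) follow from (i) and the definition of $p_n$.

Neither the order of growth in (\ref{int}) nor the exponent in (a) can be improved.

\begin{prop}\label{sharp}
Let $\nu=1$.
\begin{description}
\item[(a)] For any sequence $\kappa_n\to\infty$ there are a system satisfying Assumption \ref{as} and an ergodic state $\omega$ with $\omega(-\log D_{\tau|_{A_n}})=O(n\kappa_n)$, such that $x_n$ does not converge in distribution.
\item[(b)] There are a system satisfying Assumption \ref{as} and an ergodic state satisfying (\ref{int}), such that $|x_n-s(\omega)|^\theta$ does not tend to $0$ almost uniformly for any $\theta>1/2$.
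\end{description}
\end{prop}

Section \ref{scrit} gives a convergence criterion, which is verified for spin systems in Section \ref{sspin} and for AF $C^*$-systems in Section \ref{saf}. On groups other than $\Z^\nu$ we treat only spin systems. The examples are in Section \ref{sex}. Two maximal inequalities that we use are proved in Section \ref{smax}.

\section{A convergence criterion}\label{scrit}
In this section $G$ acts on a unital $C^*$-algebra $A$, with $\|[\gamma_g(a),b]\|\to0$ as $g\to\infty$, and $\omega$ is an invariant state. We fix a tempered F{\o}lner sequence $(F_n)$, put $v_n=|F_n|$, and assume
\begin{equation}\label{gr}
\sum_ne^{-\delta v_n}<\infty\qquad\text{for all }\delta>0 .
\end{equation}
Let $A_n\subset A$ be finite-dimensional subalgebras, and put
\[
x_n=-v_n^{-1}\log D_{\omega|_{A_n}},\qquad \sigma_n(b)=v_n^{-1}\sum_{g\in F_n}\gamma_g(b).
\]

The positive functionals $\rho\le\omega$, on $A$ or on $M$, are the functionals $\langle\xi,y\,\cdot\,\xi\rangle$ with $y\in M'$ and $0\le y\le1$. For such $\rho\ne0$ put $\bar\rho=\rho/\rho(1)$. For a finite-dimensional subalgebra $B$ we have
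\begin{equation}\label{ent}
\begin{gathered}
\bar\rho(-\log D_{\omega|_B})=S(\bar\rho|_B)+S(\bar\rho|_B,\omega|_B),\\
0\le S(\bar\rho|_B,\omega|_B)\le-\log\rho(1),
\end{gathered}
\end{equation}
where the last inequality comes from operator monotonicity of the logarithm.

An \emph{$N$-subpartition} is a family $(\omega_n)_{n\ge N}$ of positive functionals, all but finitely many zero, with $\sum_n\omega_n\le\omega$. It is an \emph{$N$-partition} if $\sum_n\omega_n=\omega$. Zero terms are omitted from sums. For self-adjoint $u_n\in M$ define
\[
\cM(u_n)=\lim_{N\to\infty}\ \sup\Big\{\sum_n\omega_n(u_n):(\omega_n)\text{ is an $N$-subpartition}\Big\}.
\]
This functional is nonnegative, monotone and sublinear, and
\[
\limsup_n\omega(u_n)\le\cM(u_n)\le\limsup_n\|u_n\|.
\]
For a finite convex combination $T$ of the automorphisms $\gamma_g$, write $T_k=\frac1k\sum_{t=0}^{k-1}T^t$. The next two propositions are proved in Section \ref{smax}.

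\begin{prop}\label{strong}
For self-adjoint $b\in M$ and any subpartition $(\omega_n)$,
\[
\Big|\sum_n\omega_n(\sigma_n(b))\Big|\le\sqrt{2C+1}\,\|b\xi\|.
\]
\end{prop}

\begin{prop}\label{weak}
Let $b_r,h_r\in M_+$ satisfy $\sum_r2^r\omega(b_r+h_r)<\infty$. For each $\eps>0$ there is a projection $e\in M$, below the support of $\omega$, with $\omega(1-e)<\eps$ and
\[
\lim_{r\to\infty}\Big(\|eb_re\|+\sup_k\|eT_k(h_r)e\|\Big)=0 .
\]
\end{prop}

\begin{lem}\label{erg}
For self-adjoint $a\in A$, the averages $\sigma_n(a)$ converge strongly to some $\hat a\in\cI$, and $\omega(\hat a)=\omega(a)$. If $a_n\in A$ are self-adjoint and $\|a_n-\sigma_n(a)\|\to0$, then $\cM(|a_n-\hat a|)=0$.
\end{lem}
\begin{proof}
By the mean ergodic theorem, $\sigma_n(a)\xi$ converges to an invariant vector. The bounded sequence $\sigma_n(a)$ asymptotically commutes in norm with each element of $A$, so it converges strongly to a central element $\hat a$. This element is invariant because $\xi$ is separating for the center.

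Put $b=\sigma_k(a)-\hat a$. The F{\o}lner property gives $\|a_n-\hat a-\sigma_n(b)\|\to0$ as $n\to\infty$. Since $\sigma_n(b)^2\le\sigma_n(b^2)$, Proposition \ref{strong} yields
\[
\cM\big((a_n-\hat a)^2\big)\le\sqrt{2C+1}\,\|b^2\xi\|\le2\sqrt{2C+1}\,\|a\|\,\|b\xi\|.
\]
The right side tends to $0$ as $k\to\infty$. Now use $|u|\le\delta+u^2/\delta$.
\end{proof}

The following lemma adapts the use of Ky Fan's theorem in \cite{Og} to functionals dominated by $\omega$.

\begin{lem}\label{kf}
Let $B\subset A$ be finite-dimensional, and put $I=-\log D_{\omega|_B}$. Suppose that $H\in B_+$ and $t\in\mathbb R$ satisfy $S(\phi|_B)\le t+\phi(H)$ for all states $\phi$. Then for $0\le\rho\le\omega$ and $u>0$,
\[
\rho\big((I-t-u)_+\big)\le2\rho(H)+2e^{-u}.
\]
\end{lem}
\begin{proof}
Represent $B$ by block diagonal matrices so that $\Tr_B=\Tr$. For $r>0$ let $P=\Proj[H\le r]$ and $k=\Tr P$. If $k\ne0$, the hypothesis for the state with density $P/k$ gives $k\le e^{t+r}$.

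Split the density of $\rho|_B$ as $R=R_1+R_2$, where $R_1$ is the part belonging to the $k$ largest eigenvalues. Ky Fan's theorem says that $\Tr R_1\ge\Tr RP$, so $\Tr R_2\le\rho(1-P)$. Let $E=\Proj[I>t+u+2r]$. Since $R_1\le D_{\omega|_B}$, the matrix $ER_1E$ has norm at most $e^{-t-u-2r}$, and its rank is at most $k$. Hence
\[
\rho\big(\Proj[I>t+u+2r]\big)\le e^{-u-r}+\rho\big(\Proj[H>r]\big).
\]
Integrate over $r\in(0,\infty)$.
\end{proof}

\begin{prop}\label{crit}
Fix $T$ as above. Suppose that for every $\eps>0$ there are $N\in\N$, self-adjoint elements $a\in A$ and $a_n\in A_n$ with $\|a_n-\sigma_n(a)\|\to0$, and positive elements $z_n\in A_n$, such that
\begin{description}
\item[(U)] $v_n^{-1}S(\phi|_{A_n})\le\phi(a_n+z_n)$ for all states $\phi$ and all $n\ge N$;
\item[(L)] $\sum_n\big(\omega_n(1)v_n^{-1}S(\bar\omega_n|_{A_n})+\omega_n(z_n)\big)\ge\omega(a)-\eps$ for all $N$-partitions;
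\item[(D)] for each $L\ge N$ there is $h\in A_+$ with $\omega(h)\le\eps$, such that each $z_n$ with $N\le n\le L$ satisfies $z_n\le T_k(h)$ for some $k$.
\end{description}
Then there is a positive $\hat s\in L^1(\cI,\omega)$ such that $\omega(|x_n-\hat s|)\to0$, $|x_n-\hat s|^{1/2}\to0$ almost uniformly, and
\begin{equation}\label{id}
\omega(q\hat s)=\omega(q)\lim_nv_n^{-1}S(\omega^q|_{A_n})
\end{equation}
for all projections $0\ne q\in\cI$. If moreover $\Tr_{A_n}1\le e^{cv_n}$ for all $n$, then $\hat s\le c$ and $x_n-\hat s\to0$ almost uniformly.
\end{prop}
\begin{proof}
Fix $\eps$ and the corresponding data. We first show that
\begin{equation}\label{up}
\cM\big((x_n-\hat a)_+-2z_n\big)=0 .
\end{equation}
Given $\delta>0$, choose real numbers $t_1,\dots,t_k$ and central projections $q_j$ with sum $1$, such that $\hat a\le\sum_jt_jq_j\le\hat a+\delta$. Let $0\le\rho\le\omega$ and $n\ge N$. By (U), Lemma \ref{kf} applies to $\rho(q_j\,\cdot)$ with
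\[
H=v_n\big((a_n-t_j)_++z_n\big),\qquad t=v_nt_j,\qquad u=\delta v_n .
\]
Divide by $v_n$ and sum over $j$. As $\hat a$ and the $q_j$ are central, we obtain
\[
\rho\big((x_n-\hat a)_+-2z_n\big)\le2\delta\rho(1)+2\rho(|a_n-\hat a|)+2ke^{-\delta v_n}.
\]
By Lemma \ref{erg} and (\ref{gr}), the left side of (\ref{up}) is at most $2\delta$. This proves (\ref{up}).

Next write
\[
u_n:=|x_n-\hat a|-5z_n=2\big((x_n-\hat a)_+-2z_n\big)+(\hat a-x_n-z_n).
\]
For an $N$-partition we have $\sum_n\omega_n(\hat a)=\omega(a)$, so (\ref{ent}) and (L) give $\sum_n\omega_n(\hat a-x_n-z_n)\le\eps$. A subpartition can be completed to a partition by one further term with a large index $n$. By (D) we have $\omega(z_n)\le\eps$, so this term contributes at least $-5\eps$ to $\sum_n\omega_n(u_n)$. Therefore
\begin{equation}\label{two}
\cM(u_n)\le6\eps,\qquad\limsup_n\omega(|x_n-\hat a|)\le11\eps .
\end{equation}

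Now take $\eps=4^{-r}/7$, and mark the corresponding data with an index $(r)$. By (\ref{two}), the elements $\hat a^{(r)}$ converge in $L^1(\cI,\omega)$ and almost everywhere to some $\hat s$, and $\omega(|x_n-\hat s|)\to0$. Applying (\ref{ent}) to $\rho=\omega(q\,\cdot)$ gives (\ref{id}). In particular $\hat s\ge0$.

To pass to operator inequalities we use the following duality (compare \cite{Ju}). For self-adjoint $y_0,\dots,y_L\in M$,
\begin{equation}\label{dual}
\inf\{\omega(b):b\ge y_j\text{ for all }j\}=\max\Big\{\sum_j\rho_j(y_j):\rho_j\ge0,\ \sum_j\rho_j=\omega\Big\}.
\end{equation}
The inequality $\ge$ is clear. The left side is a sublinear function of $(y_j)$, so by the Hahn-Banach theorem it dominates a linear functional $(\rho_j)$ that agrees with it at the given tuple. Testing on negative tuples gives $\rho_j\ge0$, and testing on constant tuples gives $\sum_j\rho_j=\omega$. This proves (\ref{dual}).

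Choose a sufficiently fast increasing sequence $N_r$. Apply (\ref{dual}) to the tuple consisting of $0$ and the $u_n^{(r)}$ with $N_r\le n<N_{r+1}$. Together with (\ref{two}) and (D), it gives $b_r,h_r\in M_+$ with $\omega(b_r),\omega(h_r)\le4^{-r}$ and
\[
|x_n-\hat a^{(r)}|\le b_r+5T_{k(n)}(h_r),\qquad N_r\le n<N_{r+1}.
\]
Let $e$ be given by Proposition \ref{weak}. By Egorov's theorem there is a projection $q\in\cI$, with $\omega(1-q)$ as small as we wish, on which $\hat s$ is bounded and $\hat a^{(r)}\to\hat s$ uniformly. Then $\|eq\,|x_n-\hat s|\,eq\|\to0$, which is the almost uniform convergence of $|x_n-\hat s|^{1/2}$.

Finally, suppose that $\Tr_{A_n}1\le e^{cv_n}$. Then $\hat s\le c$ by (\ref{id}). With $w_n=x_n^2\Proj[x_n>c+1]$ we have
\[
(x_n-\hat s)^2\le(c+1)|x_n-\hat s|+w_n .
\]
For $v_n\ge2$, counting eigenvalues gives $\omega(w_n)\le(c+1)^2e^{-v_n}$. So we may choose $N_r$ with $\sum_{n\ge N_r}\omega(w_n)\le4^{-r}$, and add $\sum_{N_r\le n<N_{r+1}}w_n$ to $b_r$ before applying Proposition \ref{weak}. Then also $\|ew_ne\|\to0$, and hence $\|(x_n-\hat s)eq\|\to0$.
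\end{proof}

\section{Shannon-McMillan-Breiman Theorem for quantum spin systems}\label{sspin}
Let $A=\bigotimes_G\mathcal B$ and $d=\Tr_{\mathcal B}1$. We regard $\mathcal B$ as a block diagonal subalgebra of $\Mat_d(\C)$. For a finite set $E\subset G$, $g\notin E$ and a state $\phi$, put
\[
S_\phi(g|E)=S(\phi|_{A_{E\cup\{g\}}})-S(\phi|_{A_E}),\qquad
i(g|E)=-\log D_{\omega|_{A_{E\cup\{g\}}}}+\log D_{\omega|_{A_E}}.
\]
We have $|S_\phi(g|E)|\le\log d$, and $S_\phi(g|E)$ decreases in $E$ by strong subadditivity.

As in Kieffer's work \cite{Ki}, we order $G$ at random. Give the elements independent uniform labels in $[0,1]$, and let $P_g$ be the set of elements whose label is smaller than that of $g$. Write $1$ for the identity of $G$. For finite $K\subset G$ define
\[
f_K=\E\,i(1|K\cap P_1),\qquad s_*=\inf_K\omega(f_K).
\]
By invariance, $\gamma_g(f_K)=\E\,i(g|gK\cap P_g)$. Also $\omega(f_K)=\E S_\omega(1|K\cap P_1)$ decreases in $K$. The first lemma is a bound on the conditional information variance, of a known type \cite{DF}.

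\begin{lem}\label{var}
$\|f_K\xi\|^2\le2d$ for all $K$.
\end{lem}
\begin{proof}
By convexity it suffices to bound $\omega(i(g|E)^2)$. Take spectral decompositions $D=D_{\omega|_{A_{E\cup\{g\}}}}=\sum_j\lambda_jp_j$ and $D'=D_{\omega|_{A_E}}\otimes1=\sum_k\mu_kq_k$. Averaging $D$ over conjugation by the $d^2$ Weyl unitaries at site $g$ gives $D'/d$, so $D\le dD'$. Thus $w_{jk}=\lambda_j\Tr p_jq_k$ vanishes unless $\lambda_j,\mu_k>0$. By cyclicity of the trace and $(\log t)^2\le t+t^{-1}$,
\[
\omega(i(g|E)^2)=\sum_{j,k}w_{jk}\Big(\log\frac{\lambda_j}{\mu_k}\Big)^2\le\Tr D^2D'^{-1}+\Tr D',
\]
with the inverse taken on the support. Here $\Tr D'=d$, and $D^{1/2}D'^{-1}D^{1/2}\le d$.
\end{proof}

\begin{lem}\label{chainrule}
For $0\le\rho\le\omega$ the limit $\Phi(\rho)=\lim_{K\uparrow G}\rho(f_K)$ exists along the net of finite sets. For $\rho\ne0$ and finite $F\subset G$,
\[
\sum_{g\in F}\Phi(\rho\circ\gamma_g)\le\rho(1)S(\bar\rho|_{A_F})-\rho(1)\log\rho(1).
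\]
\end{lem}
\begin{proof}
Let $\phi=\bar\rho$ and $R(E)=S(\phi|_{A_E},\omega|_{A_E})$. The function $R$ is increasing, with values in $[0,-\log\rho(1)]$. By (\ref{ent}),
\[
\phi(i(g|E))=S_\phi(g|E)+R(E\cup\{g\})-R(E).
\]
For $g=1$ and $E=K\cap P_1$, the expectation of each of the three terms is bounded and monotone in $K$. So the limit exists.

Now let $K\supset F$, take $E=K\cap P_g$, and sum over $g\in F$. Strong subadditivity gives
\[
\sum_{g\in F}S_\phi(g|K\cap P_g)\le\sum_{g\in F}S_\phi(g|F\cap P_g)=S(\phi|_{A_F}).
\]
The increments of $R$ are nonnegative, and their sum over all $g\in K$ is $R(K)$. Taking expectations, we get
\[
\sum_{g\in F}\phi\big(\gamma_g(f_{g^{-1}K})\big)\le S(\phi|_{A_F})-\log\rho(1).
\]
Multiply by $\rho(1)$ and let $K\uparrow G$.
\end{proof}

The next lemma is the main lower bound.

\begin{lem}\label{low}
Let $(F_n)$ be a tempered F{\o}lner sequence satisfying (\ref{gr}). For each $\eps>0$ there is $N$ such that every $N$-partition satisfies
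\[
\sum_n\omega_n(1)\,v_n^{-1}S(\bar\omega_n|_{A_{F_n}})\ge s_*-\eps .
\]
\end{lem}
\begin{proof}
By Lemma \ref{var} there are $K_j\uparrow G$ such that $f_{K_j}\xi$ converges weakly. By Mazur's theorem there are convex combinations $b_j$ of $\{f_{K_i}:i\ge j\}$ such that $b_j\xi$ converges in norm. We have $\omega(b_j)\ge s_*$, and $\rho(b_j)\to\Phi(\rho)$ for all $0\le\rho\le\omega$.

Let $\delta=\eps/4$, and fix $j$ with $\sqrt{2C+1}\,\|(b_i-b_j)\xi\|\le\delta$ for all $i\ge j$. By Proposition \ref{strong}, every partition satisfies
\[
\sum_nv_n^{-1}\sum_{g\in F_n}\Phi(\omega_n\circ\gamma_g)=\lim_i\sum_n\omega_n(\sigma_n(b_i))\ge\sum_n\omega_n(\sigma_n(b_j))-\delta .
\]
By Lemma \ref{erg}, for large $N$ and all $N$-partitions the right side is at least $\sum_n\omega_n(\hat b_j)-2\delta\ge s_*-2\delta$. We bound the left side by Lemma \ref{chainrule}. The inequality $-p\log p\le pu+e^{-u}$, with $u=\delta v_n$, shows that the error term satisfies
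\[
-\sum_nv_n^{-1}\omega_n(1)\log\omega_n(1)\le\delta+\sum_{n\ge N}e^{-\delta v_n}.
\]
This is at most $2\delta$ for large $N$.
\end{proof}

The growth condition costs nothing.

\begin{lem}\label{growth}
A tempered F{\o}lner sequence of distinct sets satisfies (\ref{gr}).
\end{lem}
\begin{proof}
As $G$ is infinite, $v_n\to\infty$. It suffices to show that the number $m_L$ of indices with $v_n\le L$ satisfies $\log m_L=o(L)$. Let $n$ be the last such index, and $U=\bigcup_{k\le n}F_k$. Temperedness gives $|U|\le(C+1)L$.

Fix $0<\eta<1/2$ and a finite set $K\ni1$ with $(1-\eta)^{|K|}\le\eta$. Let $U^\circ=\{w:wK\subset U\}$. Select the points of $U$ independently with probability $\eta$, and add those $w\in U^\circ$ for which no point of $wK$ was selected. The expected size of the resulting set is at most $2\eta|U|$. So there are $\Sigma\subset U$ with $|\Sigma|\le2\eta|U|$ and a map $j:U^\circ\to\Sigma$ with $j(w)\in wK$.

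For $F\subset U$,
\[
F\triangle j^{-1}(F\cap\Sigma)\subset\bigcup_{k\in K}(F\triangle Fk^{-1}).
\]
The right side has at most $\eta|F|$ elements for all members $F$ of the sequence, with finitely many exceptions that do not depend on $L$. Such an $F$ is determined by $F\cap\Sigma$ and by a subset of $U$ of size at most $\eta|U|$. Hence
\[
m_L\le O(1)+\exp\big((2\eta-\eta\log\eta-(1-\eta)\log(1-\eta))(C+1)L\big).
\]
Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spin}]
Let $(F_n)$ be tempered. Each set occurs only finitely often, so we may delete repetitions. Then (\ref{gr}) holds by Lemma \ref{growth}. We verify the hypotheses of Proposition \ref{crit} with $A_n=A_{F_n}$, $z_n=0$ and $T=\mathrm{id}$.

Choose $K\ni1$ with $\omega(f_K)<s_*+\eps/2$. Let $\psi=(1-t)\omega+t\,\mathrm{tr}$, where $\mathrm{tr}$ is the product of the normalized canonical traces and $0<t<1$. Define $i^\psi$ and $a=f_K^\psi$ as before, using $\psi$ in place of $\omega$. The local density matrices of $\psi$ are invertible and commute with those of $\omega$, and $\omega(a)\to\omega(f_K)$ as $t\to0$. Fix $t$ with $\omega(a)<s_*+\eps/2$. Then Lemma \ref{low} gives (L).

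Monotonicity of relative entropy gives $S_\phi(g|E)\le\phi(i^\psi(g|E))$ for every state $\phi$. With $F^\circ=\{g:gK\subset F\}$, strong subadditivity therefore yields
\[
S(\phi|_{A_F})=\E\sum_{g\in F}S_\phi(g|F\cap P_g)\le\sum_{g\in F^\circ}\phi(\gamma_g(a))+|F\setminus F^\circ|\log d .
\]
This is (U), with $a_n=v_n^{-1}\big(\sum_{g\in F_n^\circ}\gamma_g(a)+|F_n\setminus F_n^\circ|\log d\big)$. So Proposition \ref{crit} applies, with $c=\log d$.

Condition (U) and Lemma \ref{low} also show that $v_n^{-1}S(\omega|_{A_{F_n}})\to s_*$. Thus $s(\omega)=s_*$ does not depend on the tempered sequence. The same holds for each $\omega^q$, so by (\ref{id}) neither does $\hat s$. The assertions about an arbitrary F{\o}lner sequence follow, because each of its subsequences has a tempered subsequence.
\end{proof}

\section{Shannon-McMillan-Breiman Theorem for AF $C^*$-systems}\label{saf}
Strong subadditivity is not available for the algebras $A_Q$. We compare them with spin systems made of separated blocks, and control the error by a superadditive process.

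Let $B\subset A$ be finite-dimensional, with minimal central projections $q_j$ and $Bq_j\cong\Mat_{n_j}(\C)$. Put
\[
Y(B)=-\log D_{\tau|_B},\qquad W(B)=\sum_j(\log n_j)q_j,\qquad V(B)=Y(B)+W(B).
\]
These elements are central in $B$. Since $\tau(q_j)\le1$, we have $0\le W(B)\le Y(B)$.

\begin{lem}\label{comp}
If $B_1\subset B_2$, then $V(B_1)\le V(B_2)$, and every state $\phi$ satisfies
\[
|S(\phi|_{B_2})-S(\phi|_{B_1})|\le\phi\big(V(B_2)-V(B_1)\big).
\]
\end{lem}
\begin{proof}
Suppose that minimal central projections $q_1\in B_1$ and $q_2\in B_2$ have nonzero product. Then $B_1q_1$ embeds in $B_2q_2$, and each minimal projection of $B_1q_1$ dominates a minimal projection of $B_2q_2$. Hence $W(B_1)\le W(B_2)$ and $Y(B_1)\le Y(B_2)$. Monotonicity of the relative entropy with respect to $\tau$ gives
\[
S(\phi|_{B_2})-S(\phi|_{B_1})\le\phi(Y(B_2)-Y(B_1)).
\]

It remains to prove $S(\phi|_{B_1})-S(\phi|_{B_2})\le\phi(W(B_2)-W(B_1))$. The spectral decomposition gives $\phi|_{B_2}=\sum_i\lambda_i\phi_i$ with pure states $\phi_i$, and
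\[
S(\phi|_{B_1})\le-\sum_i\lambda_i\log\lambda_i+\sum_i\lambda_iS(\phi_i|_{B_1})=S(\phi|_{B_2})+\sum_i\lambda_iS(\phi_i|_{B_1}).
\]
So we may assume that $\phi|_{B_2}$ is a vector state in an irreducible representation $\C^n$. Under $B_1$ this space decomposes as $\bigoplus_j\C^{n_j}\otimes\C^{m_j}$. By the Schmidt decomposition, the vector state has the same entropy on $B_1$ as on its commutant $\bigoplus_j\Mat_{m_j}(\C)$. Positivity of the relative entropy with respect to the density matrix $\bigoplus_j(n_j/n)1_{m_j}$ bounds this entropy by $\sum_j\phi(q_j)\log(n/n_j)=\phi(W(B_2)-W(B_1))$.
\end{proof}

Write $V_Q=V(A_Q)$. For pairwise separated cubes $Q^1,\dots,Q^k$, the multiplication map $\bigotimes_jA_{Q^j}\to\bigvee_jA_{Q^j}$ is a homomorphism by (i). By (ii) it pulls $\tau$ back to a faithful product trace, so it is an isomorphism. If these cubes lie in $Q$, then
\begin{equation}\label{super}
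\sum_jV_{Q^j}=V\Big(\bigvee_jA_{Q^j}\Big)\le V_Q .
\end{equation}

Fix $k_0\ge1$ with $2^{k_0}>n_0$, and put $Q_k=\Lambda_{2^k-n_0}$ for $k\ge k_0$. By (\ref{super}),
\[
\Gamma_k:=V_{Q_k}-\sum_{i\in\{0,2^{k-1}\}^\nu}V_{i+Q_{k-1}}\ge0,\qquad k>k_0 .
\]
The partial sums of $\sum_k2^{-k\nu}\omega(\Gamma_k)$ telescope, and are bounded by (\ref{int}). Hence
\[
\zeta_m:=\sum_{k>m}2^{-k\nu}\omega(\Gamma_k)\longrightarrow0\qquad(m\to\infty).
\]

Fix $m\ge k_0$ and put $\ell=2^m$. For $o\in\Z^\nu$, call the separated cubes $o+\ell t+Q_m$, $t\in\Z^\nu$, the $o$-tiles. Let $B_Q^o$ be the unital algebra generated by the algebras of the $o$-tiles contained in $Q$. Define
\[
Z_Q^o=V_Q-V(B_Q^o)\ge0,\qquad z_n=(n\ell)^{-\nu}\sum_{o\in\Lambda_\ell}Z^o_{\Lambda_n}\in A_n .
\]
Let $T=\prod_{r=1}^\nu\frac14(\gamma_{-e_r}+2\,\mathrm{id}+\gamma_{e_r})$, where the $e_r$ are the unit vectors. The next lemma dominates the error by an additive process, in the spirit of Kingman \cite{Kin}. The passage from cubes to a single operator $T$ goes back to Brunel \cite{Bru}.

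\begin{lem}\label{dom}
There are a constant $c_\nu$ depending only on $\nu$, and a constant $c_m$ independent of $n$, such that for $n\ge\ell$
\[
z_n\le c_\nu\,T_{2\cdot4^k}\Big(\sum_{j=m+1}^k2^{-j\nu}\Gamma_j\Big)+\frac{c_m}n ,
\]
where $k$ is the least integer with $2^{k-1}\ge n+n_0$.
\end{lem}
\begin{proof}
Let $Q\supset\Lambda_n$ be a cube. Apply (\ref{super}) to $\Lambda_n$ and the $o$-tiles in $Q$ that are separated from it. Only $O(n^{\nu-1})$ of the $o$-tiles are neither contained in $\Lambda_n$ nor separated from it, and each has $\|V\|=\|V_{Q_m}\|$. Therefore
\[
Z^o_{\Lambda_n}\le Z^o_Q+c_mn^{\nu-1}.
\]
We have $k>m$ and $2^k<8n$. The cube $J=-\Lambda_{2^{k-1}}$ is equidistributed modulo $\ell$, and $\Lambda_n\subset i+Q_k$ for $i\in J$. Thus
\[
n^\nu z_n=|J|^{-1}\sum_{i\in J}Z^i_{\Lambda_n}\le|J|^{-1}\sum_{i\in J}\gamma_i(Z^0_{Q_k})+c_mn^{\nu-1}.
\]
By telescoping,
\[
Z^0_{Q_k}=\sum_{j=m+1}^k\ \sum_{t\in2^j\Z^\nu\cap\Lambda_{2^k}}\gamma_t(\Gamma_j).
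\]
The inner sum has $2^{(k-j)\nu}$ terms, and $\|i+t\|_\infty\le R:=2^k$ for $i\in J$. With $h=\sum_{j=m+1}^k2^{-j\nu}\Gamma_j\ge0$ we obtain
\[
z_n\le16^\nu R^{-\nu}\sum_{\|w\|_\infty\le R}\gamma_w(h)+\frac{c_m}n .
\]
The coefficient of $\gamma_w$ in $T^t$ is $\prod_r4^{-t}\binom{2t}{t+w_r}$. By Stirling's formula it is at least a positive constant times $R^{-\nu}$ when $\|w\|_\infty\le R$ and $R^2\le t<2R^2$. So $R^{-\nu}\sum_w\gamma_w(h)$ is at most a constant times $T_{2R^2}(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{af}]
The action is asymptotically abelian by (i), (iv) and (v), and $F_n=\Lambda_n$ is a tempered F{\o}lner sequence satisfying (\ref{gr}).

For fixed $m$, consider the spin system $\tilde A=\bigotimes_{\Z^\nu}A_{Q_m}$. Let $\pi:\tilde A\to A$ be the homomorphism that is given by $\gamma_{\ell t}$ on the factor at $t$. The state $\tilde\omega=\omega\circ\pi$ is shift invariant. Put $\beta_m=\ell^{-\nu}s(\tilde\omega)$. For $o\in\Lambda_\ell$ and $n\ge2\ell$, the sets
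\[
F_n^o=\{t:o+\ell t+Q_m\subset\Lambda_n\}
\]
are increasing boxes with $|F_n^o|/n^\nu\to\ell^{-\nu}$. They form a tempered F{\o}lner sequence satisfying (\ref{gr}). The map $\gamma_o\circ\pi$ is an isomorphism of $\tilde A_{F_n^o}$ onto $B^o_{\Lambda_n}$. So Lemma \ref{comp} gives, for every state $\phi$ on $A$,
\begin{equation}\label{tr}
\Big|n^{-\nu}S(\phi|_{A_n})-(n\ell)^{-\nu}\sum_{o\in\Lambda_\ell}S\big(\phi\circ\gamma_o\circ\pi|_{\tilde A_{F_n^o}}\big)\Big|\le\phi(z_n).
\end{equation}
Taking $\phi=\omega$ and using Lemma \ref{dom}, we find
\[
\limsup_n\big|n^{-\nu}S(\omega|_{A_n})-\beta_m\big|\le c_\nu\zeta_m .
\]
Hence $s(\omega)$ exists and is finite, and $\beta_m\to s(\omega)$.

Choose an invertible density matrix $e^{-b}\in A_{Q_m}$ with $\omega(b)\le S(\omega|_{A_{Q_m}})+1$. Set
\[
a=\ell^{-\nu}b,\qquad a_n=n^{-\nu}\sum_{i:\,i+Q_m\subset\Lambda_n}\gamma_i(a).
\]
Then $\|a_n-\sigma_n(a)\|\to0$. Given $\eps>0$, take $m$ so large that $\omega(a)\le\beta_m+\eps/2$ and $c_\nu\zeta_m\le\eps/2$. We check the three conditions of Proposition \ref{crit}.

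By positivity of relative entropy,
\[
S\big(\phi\circ\gamma_o\circ\pi|_{\tilde A_{F_n^o}}\big)\le\sum_{t\in F_n^o}\phi(\gamma_{o+\ell t}(b)).
\]
Together with (\ref{tr}) this gives (U).

If $(\omega_n)$ is an $N$-partition of $\omega$, then $(\omega_n\circ\gamma_o\circ\pi)$ is an $N$-partition of $\tilde\omega$ with the same weights. Apply Lemma \ref{low} to each of the $\ell^\nu$ sequences $(F_n^o)$, recalling that $s_*=s(\tilde\omega)$, and use (\ref{tr}) with $\phi=\bar\omega_n$. For large $N$, the left side of (L) is then at least $\beta_m-\eps/2$. This gives (L).

Finally, take $N\ge2c_m/\eps$. By Lemma \ref{dom}, condition (D) holds with
\[
h=c_\nu\sum_{j=m+1}^{k}2^{-j\nu}\Gamma_j+\frac{c_m}N
\]
for $k$ large enough in terms of $L$. Proposition \ref{crit} now yields (a), (b) and (c).
\end{proof}

\section{Examples}\label{sex}
\begin{proof}[Proof of Proposition \ref{sharp} (a)]
Choose increasing powers of two $k_j$, so sparse that $k_{j+1}/k_j\to\infty$ and $\#\{j:k_j\le n\}\le\kappa_n$ for large $n$. Put $r_j=k_j2^{k_j}$ and $\Sigma_j=\{*\}\cup k_j\Z/r_j\Z$. Let $A=C(\prod_j\Sigma_j^\Z)$, with the shift. Let $A_Q$ be generated by the functions of those coordinates $y_{j,i}$ for which $[i,i+k_j-1]\subset Q$. Under $\tau$ the coordinates are independent, and $y_{j,i}$ equals $*$ with probability $1/2$ and each other letter with probability $2^{-k_j-1}$. Assumption \ref{as} holds with $n_0=1$.

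Let $u$ be a Haar distributed $2$-adic integer. Put $y_{j,i}=u+i\bmod r_j$ if $k_j$ divides $u+i$, and $y_{j,i}=*$ otherwise. The resulting state $\omega$ is ergodic, being a factor of the odometer. Each coordinate in $A_n$ contributes $2\log2$ to $\omega(-\log D_{\tau|_{A_n}})$, so this quantity is $O(n\kappa_n)$.

For $n=2k_j-1$, the coordinates in $A_n$ determine $u\bmod r_j$, so $x_n\ge\frac12\log2$ almost surely. For $n=k_{j+1}-1$, they are functions of $u\bmod r_j$, so $x_n\le n^{-1}\log r_j$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp} (b)]
Let $\mu$ be a strictly positive probability on $\N$ with finite entropy and $\sum_k\mu(k)|\log\mu(k)|^p=\infty$ for all $p>1$. For instance, take $\mu(k)$ proportional to $k^{-1}(\log k\,\log\log k)^{-2}$ for large $k$. Let $c_n$ be an increasing sequence of integers, chosen below.

On $L^2(\N^\Z,\mu^\Z)$, let $A_Q$ be generated by the permutations of the coordinates in $Q$ and the multiplications by functions of the truncated word $(\min(y_i,c_{|Q|}))_{i\in Q}$. This algebra is finite-dimensional. Let $A$ be the closure of $\bigcup_QA_Q$, with the shift.

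The algebra $A_Q$ acts on the tensor factor $L^2(\N,\mu)^{\otimes Q}$. There it commutes with the injective density operator $\varrho_Q$ of multiplication by $\prod_{i\in Q}\mu(y_i)$. So $\tau=\Tr(\varrho_Q\,\cdot)$ defines an invariant trace that is faithful on each $A_Q$, and hence on $A$. Assumption \ref{as} holds with $n_0=1$. A minimal projection $f\in A_Q$ satisfies $\varrho_Qf\le\tau(f)f$, so $-\log D_{\tau|_{A_Q}}\le-\log\varrho_Q$. As $\mu$ has finite entropy, the vector state $\omega$ of the constant function $1$ satisfies (\ref{int}).

The weak closure of $A$ contains all multiplication operators and all finite permutations. By the Hewitt-Savage zero-one law, $A$ is irreducible. Hence $\omega$ is pure, so ergodic, and its support has rank one. Almost uniform convergence of $|x_n-s(\omega)|^\theta$ to $0$ would therefore force $\omega(|x_n-s(\omega)|^{2\theta})\to0$.

Let $P\in A_n$ be the symmetrizing projection. For a rearrangement class $\mathsf t$ of truncated words of length $n$, let $1_{\mathsf t}$ be its indicator. Then $1_{\mathsf t}$ is central in $A_n$, the projection $P1_{\mathsf t}$ is minimal, and $D_{\omega|_{A_n}}=\sum_{\mathsf t}\omega(1_{\mathsf t})P1_{\mathsf t}$. If $\mathsf t$ contains a letter $k<c_n$, then $\omega(1_{\mathsf t})\le n\mu(k)$. Conditioning on the first letter gives
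\[
\omega(x_n^p)\ge n^{-p}\sum_{k<c_n}\mu(k)\Big(\log_+\frac1{n\mu(k)}\Big)^p .
\]
Choose $c_n$ so that the right side is at least $n$ for $p=1+1/n$. By Jensen's inequality, $\omega(x_n^p)\to\infty$ for every $p>1$. Taking $p=2\theta$ completes the proof.
\end{proof}

Temperedness cannot simply be omitted from Theorem \ref{spin} either. For a biased coin and disjoint intervals $F_n\subset\Z$ of length about $\log\log n$, the Borel-Cantelli lemma shows that almost surely infinitely many $F_n$ contain only heads.

\section{Maximal inequalities}\label{smax}
It remains to prove Propositions \ref{strong} and \ref{weak}. The first proof transfers to von Neumann algebras the idea of Shulman's $L^2$ theorem for tempered sequences \cite[\S5.6]{Te}. The second follows the method of Yeadon \cite{Ye} and Goldstein \cite{Go}. For noncommutative weak type inequalities along specially constructed F{\o}lner sequences, see \cite{CW}.

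\begin{proof}[Proof of Proposition \ref{strong}]
The support $p$ of $\omega$ is invariant and carries every $\omega_n$, and $\omega((pbp)^2)\le\omega(b^2)$. Passing to $pMp$ and its GNS representation, we may assume that $\omega$ is faithful. Let $J$ and $\Delta$ be the modular conjugation and modular operator. For self-adjoint $x,y\in M$ put
\[
(x,y)=\langle\xi,JxJy\xi\rangle=\langle\Delta^{1/4}x\xi,\Delta^{1/4}y\xi\rangle .
\]
This is a $G$-invariant real inner product with $(1,x)=\omega(x)$ and $(x,x)\le\|x\xi\|^2$. It is nonnegative on pairs of positive elements, since $JxJ$ commutes with $y$.

As $M'=JMJ$, there are $y_n\in M_+$ with $\omega_n=(y_n,\cdot)$ and $\sum_ny_n\le1$. Put $\tilde y_n=v_n^{-1}\sum_{g\in F_n}\gamma_g^{-1}(y_n)$. Then
\[
\sum_n\omega_n(\sigma_n(b))=\Big(\sum_n\tilde y_n,\,b\Big).
\]
Let $U_n=\bigcup_{k<n}F_nF_k^{-1}$. For $k<n$, an element of $U_n$ can be written as $gh^{-1}$ with $g\in F_n$ and $h\in F_k$ in at most $v_k$ ways. Hence
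\[
\sum_{k<n}(\tilde y_k,\tilde y_n)\le v_n^{-1}\sum_{t\in U_n}\Big(\gamma_t\Big(\sum_{k<n}y_k\Big),y_n\Big)\le C\omega(y_n).
\]
Also $(\tilde y_n,\tilde y_n)\le(1,\tilde y_n)=\omega(y_n)$. So $\big(\sum_n\tilde y_n,\sum_n\tilde y_n\big)\le2C+1$, and the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weak}]
After scaling we may assume $\sum_r2^r\omega(b_r+h_r)\le1$. Fix $\lambda>4/\eps$ and $L\in\N$, and put
\[
b=\sum_{r\le L}2^rb_r,\qquad h=\sum_{r\le L}2^rh_r,\qquad u_k=k\,(T_k(h)-\lambda),\qquad u_0=0 .
\]
By weak$^*$ compactness there are positive functionals $\rho_1,\dots,\rho_L$ that maximize $\sum_k\rho_k(u_k)$ subject to $\rho:=\sum_k\rho_k\le\omega$. Since $u_k=h-\lambda+T(u_{k-1})$,
\[
\sum_{k=1}^L\rho_k(u_k)=\rho(h-\lambda)+\sum_{k=1}^{L-1}(\rho_{k+1}\circ T)(u_k).
\]
The family $(\rho_{k+1}\circ T)$ is also admissible. So $\rho(h-\lambda)\ge0$, and $\rho(1)\le1/\lambda$.

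Write $\psi=\omega-\rho=\langle\eta,\cdot\,\eta\rangle$ with $\eta\in M'\xi$. Let $p\in M$ be the projection onto the closure of $M'\eta$. It is the support of $\psi$, and lies below that of $\omega$. For a contraction $y\in M'$, the functional $\langle y\eta,\cdot\,y\eta\rangle$ is dominated by $\psi$, so it may be added to any $\rho_k$. Maximality gives $\langle y\eta,u_ky\eta\rangle\le0$. Therefore $pT_k(h)p\le\lambda$ for $k\le L$.

Put $e_L=p\Proj[pbp\le\lambda]$. Then
\[
\omega(1-e_L)\le\rho(1)+\psi(b)/\lambda\le2/\lambda .
\]
Moreover $\|c^{1/2}e_L\|^2\le\lambda$ whenever $c=2^rb_r$ or $c=2^rT_k(h_r)$ with $r,k\le L$.

Let $f$ be a weak cluster point of $(e_L)$. Then $f$ is positive and lies below the support of $\omega$. It satisfies $\omega(1-f)\le2/\lambda$, and $\|c^{1/2}f\|^2\le\lambda$ for all the above $c$, with $r$ and $k$ now arbitrary. The projection $e=\Proj[f\ge1/2]$ satisfies $1-e\le2(1-f)$, and $e=ff'$ with $\|f'\|\le2$. Hence $\omega(1-e)\le4/\lambda<\eps$, and
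\[
\|eb_re\|\le4\lambda2^{-r},\qquad\|eT_k(h_r)e\|\le4\lambda2^{-r}
\]
for all $r$ and $k$.
\end{proof}

\end{document}
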